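# On the volume of projections of the simplex, the cross-polytope and $\ell_p$ balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the convex hull of a tight frame in $\mathbb R^k$ has volume at most $2^{k/2}/k!$. This removes the symmetry assumption from the sharp upper bound for projections of the cross-polytope. It also determines the largest $k$-dimensional projection of the regular simplex with $n\ge 2k$ vertices, as conjectured by Filliman. We confirm his conjecture as well when $n-k$ divides $n$, and when $n-k$ is at most a fixed small proportion of $n$. In addition, we prove the dual of the Meyer–Pajor theorem in every codimension, and show that coordinate subspaces maximize all intrinsic volumes of projections of the cross-polytope.

## 1. Introduction

Let $B_p^n$ be the unit ball of $\ell_p^n$, let $\Diamond^n=B_1^n$ be the cross-polytope, and let $\Delta_n=\operatorname{co}\{e_1,\dots,e_n\}$ be the regular simplex with $n$ vertices. We are concerned with the largest orthogonal projections $K|H_k$ of these bodies onto $k$-dimensional subspaces $H_k\subset\mathbb R^n$.

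Our starting point is the dual of J. Vaaler's inequality [Vaa79] for sections of the cube:

$$\operatorname{vol}_k(\Diamond^n|H_k)\le \operatorname{vol}_k\Diamond^k=\frac{2^k}{k!}. \tag{1.1}$$

G. Ivanov proved (1.1) for $k=2,3$ in [Iva21, Theorem 1.2], and recently for all $k$ in [Iva26]. We strengthen it in three directions.

The first is to drop central symmetry. Up to an isometry, $2^{-1/2}\Diamond^n$ is a projection of $\Delta_{2n}$, so (1.1) is a statement about special projections of the simplex. Let $W(n,r)$ be the largest product of $r$ positive integers with sum $n$. P. Filliman [Fil90] found the extreme projections of the simplex for certain $n$ and $k$, and proposed the following answer in general (see also [NT23, Conjecture 7]).

**Conjecture 1.1.** *For $1\le k<n$, the maximum of $\operatorname{vol}_k(\Delta_n|H_k)$ is $\sqrt{W(n,n-k)}/k!$.*

To attain this value, split the coordinates into $n-k$ blocks whose sizes $n_j$ differ by at most one, and let $H_k$ consist of the vectors with zero sum on each block. The projection is then a union of $\prod n_j$ simplices, each of volume $\prod n_j^{-1/2}/k!$. For $n\ge2k$ we have $W(n,n-k)=2^k$.

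**Theorem 1.2.** *Let $v_1,\dots,v_n\in\mathbb R^k$, $r=n-k\ge1$ and $A=\sum v_i\otimes v_i$. Then*

$$\operatorname{vol}_k\operatorname{co}\{0,v_1,\dots,v_n\}\le\frac1{k!}\min\left\{2^{k/2},\left(\frac nr\right)^{r/2}\right\}\sqrt{\det A}. \tag{1.2}$$

*If $A$ is the identity, the volume equals $2^{k/2}/k!$ iff the non-zero $v_i$ are the $2k$ vectors $\pm f_j/\sqrt2$ for an orthonormal basis $(f_j)$. Moreover, there is an absolute constant $C$ such that, for $n\ge Cr$, the minimum in (1.2) can be replaced by $\sqrt{W(n,r)}$.*

Applied to the vectors $\pm v_i$, the first bound gives the theorem of [Iva26] with its equality case. For non-symmetric families, the argument of [Iva26] gives $2^k$ in place of the optimal $2^{k/2}$.

**Corollary 1.3.** *Conjecture 1.1 holds if $n\ge2k$, if $n-k$ divides $n$, or if $n\ge C(n-k)$. In the other cases it holds up to the factor $\exp\big(r/(16\lfloor n/r\rfloor^2)\big)\le e^{r/64}$, where $r=n-k$.*

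The two constants in (1.2) are those of K. Ball's bounds [Bal89] for $r$-dimensional sections of the cube. Vu Khac Ky [Vu26] has recently shown that $\sqrt{W(n,r)}$ is the optimal constant in that problem.

The second direction concerns $\ell_p$ balls. M. Meyer and A. Pajor [MP88] proved that $\operatorname{vol}_k(B_p^n\cap H_k)/\operatorname{vol}_kB_p^k$ is non-decreasing in $p$. F. Barthe and A. Naor [BN02] obtained the same for projections onto hyperplanes. We remove the restriction on the codimension.

**Theorem 1.4.** *If $H_k$ is not a coordinate subspace, then $\operatorname{vol}_k(B_p^n|H_k)/\operatorname{vol}_kB_p^k$ is strictly increasing in $p\in[1,\infty]$. In particular, for $1\le p<2$ and every $H_k$,*
$$\operatorname{vol}_k(B_p^n|H_k)\le\operatorname{vol}_kB_p^k,$$
*with equality only for coordinate subspaces.*

Here (1.1) is the comparison of $p=1$ with $p=2$. The third direction concerns the intrinsic volumes $V_j$.

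**Theorem 1.5.** *For $K=\Diamond^n|H_k$ we have*
$$1\ge\frac{V_1(K)}{V_1(\Diamond^k)}\ge\frac{V_2(K)}{V_2(\Diamond^k)}\ge\dots\ge\frac{V_k(K)}{V_k(\Diamond^k)}.$$
*The first inequality is strict unless $H_k$ is a coordinate subspace.*

Thus $V_j(K)\le V_j(\Diamond^k)$ for all $j$, which includes the surface area. The case $j=k$ is (1.1), and the case $j=1$ follows from the Gaussian form of Vaaler's inequality in [BGMN05]. For the surface area of sections of the cube, see [Zwi26].

Section 2 fixes the notation. In Section 3 we rescale the vectors of a frame at random, which leads to Theorem 1.4 and to the first bound in (1.2). Section 4 studies maximizers and supplies the other bounds of Theorem 1.2. Section 5 contains the estimate behind Theorem 1.5. The proofs are assembled in Section 6, and Section 7 lists what is left open. A one-dimensional lemma is proved in the Appendix.

## 2. Definitions and preliminaries

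We write $[n]=\{1,\dots,n\}$ and use the terminology of [Iva21]. A *frame* is a tuple $S=(v_1,\dots,v_n)$ that spans $\mathbb R^k$. It is *tight* if $A_S=\sum v_i\otimes v_i$ is the identity. The tight frames form a compact set $\Omega(n,k)$. Up to isometry, they are the projections of the standard basis of $\mathbb R^n$ onto the subspaces $H_k$.

**Definition 2.1.** For a frame $S$ and $t\in[0,\infty)^n$, put
$$F(S)=k!\operatorname{vol}_k\operatorname{co}\{0,v_1,\dots,v_n\},\qquad tS=(t_1v_1,\dots,t_nv_n).$$

The frame $A_S^{-1/2}S$ is tight, so

$$F(S)\le\sqrt{\det A_S}\,\max_{\Omega(n,k)}F. \tag{2.1}$$

Hence it suffices to prove Theorem 1.2 for tight frames.

For a $k$-set $I\subset[n]$, let $v_I$ be the matrix with columns $v_i$, $i\in I$. Triangulate, without new vertices, those facets of $\operatorname{co}\{0,v_1,\dots,v_n\}$ that miss the origin. This gives a family $\mathcal I$ of bases $I$ whose positive cones $C_I$ have disjoint interiors, and

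$$F(S)=\sum_{I\in\mathcal I}|\det v_I|. \tag{2.2}$$

In particular, $F(tS)$ is bounded above by a multi-affine polynomial in $t$. By a lemma of Rogers and Shephard [RS58], the volume of a convex hull is a convex function of time when points move with constant speeds in a common direction. Therefore $F(tS)$ *is convex in each $t_i$ separately*.

The $k\times n$ matrix of a tight frame can be completed to an orthogonal matrix. The columns $b_1,\dots,b_n$ of the added $r\times n$ block, $r=n-k$, form a tight frame in $\mathbb R^r$, called *complementary* to $S$. It has the following standard properties:

- $|b_i|^2=1-|v_i|^2$;
- $|\det v_I|=|\det b_J|$ for $J=[n]\setminus I$;
- $\sum x_iv_i=0$ iff $x_i=\langle z,b_i\rangle$ for some $z\in\mathbb R^r$ and all $i$.

## 3. Random operations on frames

For $1\le p<\infty$, put
$$Z_p(S)=\Big\{\sum x_iv_i:\ x_i\ge0,\ \sum x_i^p\le1\Big\},\qquad F_p(S)=\frac{2^k\operatorname{vol}_kZ_p(S)}{\operatorname{vol}_kB_p^k}.$$
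Then $F_1=F$. For $p>1$ and $q=p/(p-1)$, the support function of $Z_p(S)$ is
$$h(u)=\Big(\sum\langle u,v_i\rangle_+^q\Big)^{1/q}.$$

Let $\tau_1,\dots,\tau_n$ be independent standard exponential random variables, and set
$$\xi^{(p)}_i=\frac{\tau_i^{1/p-1}}{\Gamma(1/p)}.$$
These weights have mean one. For $p>1$ they have a Fréchet law, and the link between such weights and $\ell_q$ norms is familiar from the theory of max-stable distributions [Mol08]. We need a version of it for volumes.

**Lemma 3.1.** *For every frame $S$ and $1\le p<\infty$, we have $F_p(S)=\mathbb E\,F(\xi^{(p)}S)$.*

**Proof.** The case $p=1$ is trivial, so let $p>1$. We may assume that the positive hull of $S$ is $\mathbb R^k$. Otherwise, add the vectors $\pm\varepsilon e_j$ and let $\varepsilon\to0$, using dominated convergence.

The variables $a_i=\tau_i^{1/q}$ have density $qa^{q-1}e^{-a^q}$ on $(0,\infty)$. Write $u_i=\langle u,v_i\rangle$. For a basis $I$, define $u$ by $u_i=a_i$, $i\in I$. Almost surely $u_l\ne a_l$ for all $l\notin I$. Hence $P=\operatorname{co}\{v_i/a_i\}$ is almost surely simplicial, and $I$ spans a facet iff $u_l<a_l$ for all $l\notin I$. Such a facet contributes $|\det v_I|/\prod_Ia_i$ to $k!\operatorname{vol}_kP$. Changing variables from $(a_i)_{i\in I}$ to $u$, we get
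$$\mathbb E\,k!\operatorname{vol}_kP=\sum_I(\det v_I)^2\int_{\{u_i>0,\ i\in I\}}\prod_{i\in I}qu_i^{q-2}\;e^{-h(u)^q}\,du=p^k\int_{\mathbb R^k}\det\nabla^2U\;e^{-h^q}\,du,$$
where $U=h^q/q$. The last step is the Cauchy–Binet formula.

We now substitute $y=\nabla U(u)$. This map is onto, since $U$ is $C^1$, convex and superlinear. It is smooth on each relatively open cell of the arrangement of the hyperplanes $v_i^\perp$. So the lower-dimensional cells, and by Sard's theorem the critical points in the open cells, have null image. Its fibres are convex, so it is injective on the remaining set.

The gauge of $Z=Z_p(S)$ satisfies $\|\nabla U\|_Z^p=h^{(q-1)p}=h^q$. Therefore the last integral equals
$$\int e^{-\|y\|_Z^p}dy=\Gamma(1+k/p)\operatorname{vol}_kZ.$$
It remains to divide by $\Gamma(1/p)^k$ and use $\operatorname{vol}_kB_p^k=(2\Gamma(1/p)/p)^k/\Gamma(1+k/p)$. □

Next we compare the weights in the convex order. This order also underlies the hyperplane case in [BN02].

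**Lemma 3.2.** *For every frame $S$, the function $p\mapsto F_p(S)$ is non-decreasing on $[1,\infty)$. It is strictly increasing if some non-zero $v_i$ lies in the positive hull of the other vectors.*

**Proof.** Let $p<p'$, and regard $\xi=\xi_i^{(p)}$ and $\tilde\xi=\xi_i^{(p')}$ as functions of $\tau=\tau_i$. The first is non-increasing, and $\tilde\xi-\xi$ changes sign once, from plus to minus, at some $\tau_0$. Fix the other weights and let $\phi(t_i)=F(tS)$, with right derivative $\phi'$. By convexity,

$$\phi(\tilde\xi)-\phi(\xi)\ge\phi'(\xi)(\tilde\xi-\xi)\ge\phi'(\xi(\tau_0))(\tilde\xi-\xi). \tag{3.1}$$

The right-hand side has mean zero. Replacing the weights one at a time and using Lemma 3.1, we get $F_p(S)\le F_{p'}(S)$.

Suppose that equality holds. By monotonicity we may assume $p>1$, so all weights have positive densities on $(0,\infty)$. Equality in the second inequality of (3.1) makes $\phi$ affine for almost all values of the other weights. By continuity, $\phi$ is also affine when these weights all equal one. But if $v_i\neq0$ lies in the positive hull of the other vectors, this $\phi$ is constant near zero and unbounded, a contradiction. □

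## 4. Properties of maximizers

In this section $S$ maximizes $F$ on $\Omega(n,k)$, $r=n-k\ge1$, and $(b_i)$ is a complementary frame. Put $\rho_i=|b_i|^2$, so that $\sum\rho_i=r$. Choose $I\in\mathcal I$ at random with probability $|\det v_I|/F(S)$, and let $J=[n]\setminus I$. We write $\mathbb E_J$ for the corresponding expectation.

The first lemma adapts the first-order condition of [Iva21, Theorem 5.3].

**Lemma 4.1.** *For every $i$, we have $\mathbb P(i\in J)=\rho_i$.*

**Proof.** Positive scalings do not change the cones $C_I$. By this and (2.1), for $t\in(0,\infty)^n$,
$$\sum_{I\in\mathcal I}|\det v_I|\prod_{i\in I}t_i\le F(tS)\le F(S)\sqrt{\det\sum t_i^2v_i\otimes v_i}.$$
The outer expressions agree at $t=(1,\dots,1)$, hence so do their partial derivatives. This means that $\mathbb P(i\in I)=|v_i|^2$. □

Indices with $\rho_i=0$ never belong to $J$. We omit them from all sums involving the unit vectors $\theta_i=b_i/|b_i|$.

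Let $\varphi$ be the standard Gaussian density, $\Psi(t)=\int_t^\infty\varphi$ and $\ell=\log(\varphi/\Psi)$. For a standard Gaussian vector $g$ in $\mathbb R^r$, define
$$d_i=\mathbf 1_{i\in J}-\rho_i,\qquad\delta_J=\log\mathbb E_g\exp\sum_id_i\,\ell(\langle g,\theta_i\rangle),\qquad\delta=\mathbb E_J\,\delta_J.$$
Since $\sum d_i=0$ and all $\langle g,\theta_i\rangle$ have the same law, Jensen's inequality gives $\delta_J\ge0$.

As in [Iva26], we use that the cones $C_I$ have total mass at most one under a probability measure. In place of the Gaussian measure used there, we take a measure adapted to the frame.

**Lemma 4.2.** *We have $\displaystyle\log F(S)\le\frac12\sum_i\rho_i\log\frac1{\rho_i}-\delta$.*

**Proof.** Take independent random variables $X_i$ with $\mathbb P(X_i>|b_i|t)=\Psi(t)^{\rho_i}$, and put $X_i=1$ if $\rho_i=0$. For $\rho_i>0$, the density of $X_i$ at $|b_i|t$ is $|b_i|e^{\ell(t)}\Psi(t)^{\rho_i}$.

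The point $Y=\sum X_iv_i$ lies in the interior of $C_I$ iff, for some $z\in\mathbb R^r$,
$$X_j=\langle z,b_j\rangle\quad(j\in J),\qquad X_i>\langle z,b_i\rangle\quad(i\in I).$$
Change variables from $(X_j)_{j\in J}$ to $z$, and write $z_i=\langle z,\theta_i\rangle$. Then
$$\mathbb P(Y\in\operatorname{int}C_I)=|\det b_J|\int_{\mathbb R^r}\prod_{j\in J}|b_j|e^{\ell(z_j)}\prod_i\Psi(z_i)^{\rho_i}\,dz=|\det b_J|\,e^{\delta_J}\prod_{j\in J}|b_j|.$$
Here we used that $\Psi=\varphi e^{-\ell}$ and that, by tightness, $\prod_i\varphi(z_i)^{\rho_i}$ is the standard Gaussian density on $\mathbb R^r$. Summing over $\mathcal I$ gives
$$1\ge F(S)\,\mathbb E_J\Big[e^{\delta_J}\prod_{j\in J}\rho_j^{1/2}\Big].$$
Jensen's inequality and Lemma 4.1 finish the proof. □

To reach $W(n,r)$, we show that $\delta$ pays for the passage from real to integer block sizes. This strategy is borrowed from [Vu26], where the remainder comes from the Brascamp–Lieb inequality. Our remainder needs a different estimate.

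Put $\lambda=\varphi/\Psi$. A standard Gaussian variable conditioned to exceed $t$ has mean $\lambda$ and variance $1-\lambda(\lambda-t)$. Hence
$$\ell'=\lambda-t>\max\{0,-t\},\qquad\ell''=\lambda(\lambda-t)-1\in(-1,0).$$
Let $\alpha_m$ be the coefficients of $\ell'$ in the orthonormal Hermite basis. Then $\alpha_1=\int\ell''\varphi\in(-1,0)$. Also $\beta=\sum_{m\ge1}\alpha_{2m}^2\in(0,1]$, because the even part of $\ell'$ is unbounded and $1$-Lipschitz. The function
$$\kappa(x)=\beta^{-1}\sum_{m\ge1}\alpha_{2m}^2x^{2m+1}$$
is continuous on $[-1,1]$, with $\kappa(1)=1$ and $|\kappa(x)|\le|x|^3$.

**Lemma 4.3.** *Let $(f_j)$ be an orthonormal basis of $\mathbb R^r$, and put*
$$x_{ij}=\langle\theta_i,f_j\rangle,\qquad D_j(J)=\sum_id_ix_{ij}^2=\sum_{i\in J}x_{ij}^2-1,\qquad L_j(J)=\sum_id_i\kappa(x_{ij}).$$
*Then, with the absolute constant $C_0=4(\alpha_1^{-4}+\beta^{-2})$,*
$$\sum_j\frac{D_j^2+L_j^2}{3+|D_j|}\le C_0\,\delta_J.$$

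**Proof.** Let $\zeta(t)$ be either $\alpha_1t$ or $\frac12(\ell'(t)+\ell'(-t))-\alpha_0$. Put $K_j=\alpha_1^2D_j$ in the first case and $K_j=\beta L_j$ in the second. In both cases $|\zeta'|\le1$ and $\zeta$ has Gaussian mean zero, so its variance is at most one.

Write $g_j=\langle g,f_j\rangle$. For $|\varepsilon_j|\le1/2$, the map $Tg=g+\sum_j\varepsilon_j\zeta(g_j)f_j$ is a diffeomorphism. Substituting it into the integral defining $\delta_J$ and applying Jensen's inequality, we get
$$\delta_J\ge\mathbb E\sum_id_i\,\ell(\langle Tg,\theta_i\rangle)+\sum_j\mathbb E\Big[\log(1+\varepsilon_j\zeta'(g_j))-\varepsilon_jg_j\zeta(g_j)-\tfrac12\varepsilon_j^2\zeta(g_j)^2\Big].$$
The $j$-th term of the last sum is at least $-\frac32\varepsilon_j^2$, because $\log(1+s)\ge s-s^2$ for $|s|\le1/2$ and $\mathbb E\zeta'(g_j)=\mathbb Eg_j\zeta(g_j)$.

In the first sum, expand $\ell$ at $\langle g,\theta_i\rangle$. The terms of order zero have total mean zero. By Mehler's formula, the terms of order one have total mean
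$$\sum_{i,j}\varepsilon_jd_ix_{ij}\,\mathbb E\big[\ell'(\langle g,\theta_i\rangle)\zeta(g_j)\big]=\sum_j\varepsilon_jK_j.$$
Since $|\ell''|\le1$ and the $\zeta(g_j)$ are independent and centred, the mean of the remainder is at least $-\frac12\sum_j\varepsilon_j^2\sum_i|d_i|x_{ij}^2$. We also have $|K_j|\le\sum_i|d_i|x_{ij}^2\le2+D_j$. Altogether,
$$\delta_J\ge\sum_j\big(\varepsilon_jK_j-\varepsilon_j^2(3+|D_j|)\big).$$
The choice $\varepsilon_j=K_j/(6+2|D_j|)$ is admissible and gives $\sum_jK_j^2/(3+|D_j|)\le4\delta_J$. Combining the two choices of $\zeta$ proves the lemma. □

**Lemma 4.4.** *There is a partition of $[n]$ into $r$ sets $N_j$, possibly empty, whose weights $a_j=\sum_{i\in N_j}\rho_i$ satisfy $\sum_j|a_j-1|\le C_1\delta$. Here $C_1$ is an absolute constant.*

**Proof.** Choose $J_0$ with $\delta_{J_0}\le\delta$. Let $\Theta$ be the matrix with columns $\theta_j$, $j\in J_0$, and let $s_j$ be its singular values. In an eigenbasis of $\Theta\Theta^T$ we have $D_j(J_0)=s_j^2-1$. Since $3+|s^2-1|\le4(s+1)^2$, Lemma 4.3 gives $\sum(s_j-1)^2\le4C_0\delta$.

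From now on, let $(f_j)_{j\in J_0}$ be the columns of the orthogonal factor in the polar decomposition of $\Theta$. In this basis,

$$\sum_{i,j\in J_0}(x_{ij}-\mathbf 1_{i=j})^2=\sum_j(s_j-1)^2\le4C_0\delta. \tag{4.1}$$

Put each $i$ into a set $N_j$ for which $|x_{ij}|$ is largest, and place the indices with $\rho_i=0$ arbitrarily.

Fix an absolute $\varepsilon\in(0,1/20]$ such that $\kappa\ge0.95$ on $[1-\varepsilon,1]$. Given $J$, call $j$ *good* if
$$\sum_{i\in J_0}(x_{ij}-\mathbf 1_{i=j})^2\le\varepsilon^2\qquad\text{and}\qquad|L_j(J_0)|,\ |L_j(J)|,\ |D_j(J)|\le\varepsilon.$$
By (4.1) and Lemma 4.3, at most $4C_0\varepsilon^{-2}(2\delta+\delta_J)$ indices are not good. For a good $j$,
$$\sum_{i\in J}|x_{ij}|^3\ge\sum_{i\in J}\kappa(x_{ij})\ge\sum_{i\in J_0}\kappa(x_{ij})-2\varepsilon\ge0.95-\varepsilon^2-2\varepsilon\ge0.84,$$
while $\sum_{i\in J}x_{ij}^2\le1.05$. Thus some $i\in J$ has $|x_{ij}|\ge0.8>1/\sqrt2$, and this $i$ belongs to $N_j$.

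As $|J|=r$, Lemma 4.1 now yields
$$\sum_j|a_j-1|\le\mathbb E_J\sum_j\big||J\cap N_j|-1\big|=2\,\mathbb E_J\,\#\{j:J\cap N_j=\emptyset\}\le24C_0\varepsilon^{-2}\delta.\qquad\square$$

## 5. Faces of the polar polytope

Fix $s>0$. Let $w$ be the probability density on $[-1,1]$ proportional to $e^{-s^2t^2/2}$, and let $\sigma^2=\int t^2w$. The following lemma is proved in the Appendix.

**Lemma 5.1.** *Let $X$ have mean $c$ and density $f=\psi w$, where $\psi$ is log-concave and upper semicontinuous on $[-1,1]$. Then*
$$(1-c)f(1)+(1+c)f(-1)+s^2\operatorname{Var}X\le\sigma^{-2}\,\mathbb EX^2.$$

The next lemma extends to faces a monotonicity property that was proved for whole central sections of the cube in [BGMN05].

**Lemma 5.2.** *Let $(v_i)\in\Omega(n,k)$, and let $G$ be a face of dimension $d=k-j$ of the polytope $\{u:|\langle u,v_i\rangle|\le1,\ i\in[n]\}$. If $u$ is a random point of $G$ with density proportional to $e^{-s^2|u|^2/2}$, then*
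$$\mathbb E|u|^2\ge j+d\sigma^2.$$

**Proof.** Put $X_i=\langle u,v_i\rangle$, so that $|u|^2=\sum X_i^2$. At least $j$ of the $X_i$ are identically $\pm1$ on $G$, which settles the case $d=0$. Let $d\ge1$, and let $M$ be the set of indices $i$ for which $X_i$ is not constant on $G$.

For $i\in M$, let $c_i$ be the mean of $X_i$, and let $f_i$ be its density, given by integration over the fibres. The function $\exp(-\frac{s^2}2\sum_{l\ne i}X_l^2)$ is log-concave on $G$. Marginals of log-concave functions are log-concave [Pre73], so $f_i/w$ is log-concave. It is continuous on its closed support, hence upper semicontinuous.

Apply the divergence theorem on $G$ to the field $(u-\mathbb Eu)e^{-s^2|u|^2/2}$, and normalize. Every facet of $G$ has the form $\{X_i=\pm1\}$ with $i\in M$, and the flux through it is $(1\mp c_i)f_i(\pm1)$. All these numbers are non-negative. Therefore, by Lemma 5.1,
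$$d\le\sum_{i\in M}\big[(1-c_i)f_i(1)+(1+c_i)f_i(-1)+s^2\operatorname{Var}X_i\big]\le\sigma^{-2}\sum_{i\in M}\mathbb EX_i^2.$$
Adding the $j$ constant coordinates gives the claim. □

## 6. Proofs of the theorems

**Proof of Theorem 1.2.** *The first bound.* Let $S$ be tight and $Z=Z_2(S)$. The support function of $Z$ satisfies $h(u)^2+h(-u)^2=|u|^2$. Hence $h(u)+h(-u)\le\sqrt2|u|$, that is, $Z-Z\subset\sqrt2B_2^k$. By Lemma 3.2 and the Brunn–Minkowski inequality,
$$F(S)\le F_2(S)=\frac{2^k\operatorname{vol}_kZ}{\operatorname{vol}_kB_2^k}\le\frac{\operatorname{vol}_k(Z-Z)}{\operatorname{vol}_kB_2^k}\le2^{k/2}.$$

Suppose that $F(S)=2^{k/2}$. By Lemma 3.2, no non-zero $v_i$ lies in the positive hull of the others. In particular, no two of them point in the same direction. Moreover $h(u)=h(-u)$, so $\sum\langle u,v_i\rangle|\langle u,v_i\rangle|$ vanishes identically. Its Hessian therefore has no jump across $v_i^\perp$, which forces $-v_i$ to occur in $S$. Thus the non-zero vectors form opposite pairs, and no pair lies in the span of the others. There are exactly $k$ pairs, and by tightness they are $\pm f_j/\sqrt2$ for an orthonormal basis. The converse is clear.

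*The second bound.* Let $S$ be a maximizer, and put $\mathcal H=\sum\rho_i\log(1/\rho_i)$. Since $\sum\rho_i=r$, concavity gives $\mathcal H\le r\log(n/r)$. Lemma 4.2 yields $F(S)\le(n/r)^{r/2}$.

*The integer bound.* Let $m=\lfloor n/r\rfloor$. Let $\mu x+\nu$ be the affine function that agrees with $\log x$ at $m$ and $m+1$. Then $\mu>0$ and $\log W(n,r)=\mu n+\nu r$. The function $\eta(x)=\log x-\mu x-\nu$ is non-positive outside $[m,m+1]$, and on this interval

$$\eta(x)\le\frac{(x-m)(m+1-x)}{2m^2}. \tag{6.1}$$

We claim that $a\,\eta(N/a)\le2|a-1|/m$ for every $a>0$ and every positive integer $N$. We may assume that $x=N/a\in[m,m+1]$. The numerator in (6.1) is at most $\operatorname{dist}(x,\mathbb Z)$. For $a\le2$, use $\operatorname{dist}(x,\mathbb Z)\le|x-N|=x|a-1|\le2m|a-1|$. For $a>2$, use $\operatorname{dist}(x,\mathbb Z)\le1$ and $a\le2(a-1)$. This proves the claim.

Now take the partition from Lemma 4.4. By concavity on each part,
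$$\mathcal H\le\sum_{a_j>0}a_j\log\frac{|N_j|}{a_j}\le\log W(n,r)+\sum_{a_j>0}a_j\,\eta\Big(\frac{|N_j|}{a_j}\Big)\le\log W(n,r)+\frac{2C_1\delta}m.$$
Lemma 4.2 gives
$$\log F(S)\le\tfrac12\log W(n,r)+(C_1/m-1)\,\delta.$$
Since $\delta\ge0$, we can take $C=\lceil C_1\rceil$. □

**Proof of Corollary 1.3.** The polytope $\Delta_n|H_k$ is the convex hull of a tight frame. In each of the three listed cases, Theorem 1.2 gives the bound $\sqrt{W(n,r)}/k!$, which is attained by the example in the Introduction. In the other cases $m\ge2$, and (6.1) gives
$$r\log(n/r)-\log W(n,r)=r\,\eta(n/r)\le\frac r{8m^2}.\qquad\square$$

**Proof of Theorem 1.4.** Let $v_i$ be the projection of $e_i$ onto $H_k$, and let $S=(\pm v_1,\dots,\pm v_n)$. Then $B_p^n|H_k=Z_p(S)$, so the ratio in the theorem is $2^{-k}F_p(S)$.

If $H_k$ is not a coordinate subspace, more than $k$ of the $v_i$ are non-zero. One of them is then a linear combination of the others, and so lies in the positive hull of the rest of $S$. Lemma 3.2 gives strict monotonicity on $[1,\infty)$, and continuity extends it to $p=\infty$. Finally, the ratio equals one at $p=2$. □

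**Proof of Theorem 1.5.** Identify $H_k$ with $\mathbb R^k$. Fix $1\le j\le k$ and put $d=k-j$. For a $(j-1)$-dimensional face $Q$ of $K$, let $N_Q$ be its normal cone, and let $\gamma_Q$ be the standard Gaussian measure on the linear hull of $N_Q$. The formulas for area measures of polytopes [Sch14, Sections 4.2 and 5.1] give
$$V_{j-1}(K)=\sum_Q\operatorname{vol}_{j-1}(Q)\,\gamma_Q(N_Q),\qquad V_j(K)=c_{j,k}\sum_Q\operatorname{vol}_{j-1}(Q)\int_{N_Q}h_K\,d\gamma_Q,$$
where $h_K$ is the support function and $c_{j,k}>0$ depends only on $j$ and $k$. Thus $V_j(K)/V_{j-1}(K)$ is $c_{j,k}$ times a weighted average of the Gaussian means of $h_K$ over the cones $N_Q$.

The cone $N_Q$ is spanned by a $d$-dimensional face $G$ of the polar of $K$, and $h_K(su)=s$ for $u\in G$. Hence the law of $h_K$ on $N_Q$ has density proportional to $s^dR(s)$, where
$$R(s)=\int_Ge^{-s^2|u|^2/2}\,du.$$
For every such face of $\Diamond^k$, the corresponding function is
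$$R_0(s)=e^{-js^2/2}\Big(\int_{-1}^1e^{-s^2t^2/2}\,dt\Big)^d.$$
By Lemma 5.2,
$$\big(\log(R/R_0)\big)'=-s\big(\mathbb E|u|^2-j-d\sigma^2\big)\le0.$$
So $R/R_0$ is non-increasing. By Chebyshev's integral inequality, the mean of $h_K$ over $N_Q$ is at most the corresponding mean for $\Diamond^k$. We conclude that
$$\frac{V_j(K)}{V_{j-1}(K)}\le\frac{V_j(\Diamond^k)}{V_{j-1}(\Diamond^k)}.$$
Since $V_0=1$, this is the required chain.

If equality holds for $j=1$, then $R/R_0$ is constant for each vertex $v$ of $K$. Hence $\mathbb E|u|^2=1+d\sigma^2$ for all $s$. Letting $s\to\infty$, we find a unit vector $u\in G$. Then $1=\langle u,v\rangle\le|v|\le1$, so $v$ is one of the vectors $\pm e_i$. The vertices span $H_k$, which is therefore a coordinate subspace. □

## 7. The remaining cases

We have not proved Conjecture 1.1 when $2r<n<Cr$ and $r\nmid n$. The constant $C$ produced by Lemma 4.4 is large, and we made no attempt to optimize it. The analogous range of small quotients $n/r$ also requires a separate analysis for sections of the cube [Vu26].

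Theorems 1.4 and 1.5 suggest that $V_j(B_p^n|H_k)\le V_j(B_p^k)$ for all $1\le p\le2$ and all $j$. Our results give this when $j=k$ or $p=1$. We leave the general statement open.

## 8. Appendix

**Proof of Lemma 5.1.** Write $\psi=e^{-V}$. The functions $\min_x\big(V(x)+(t-x)^2/\varepsilon\big)$ are convex and $C^1$, and they increase pointwise to $V$ as $\varepsilon\downarrow0$. After renormalizing, we may thus assume that $V$ is finite and $C^1$. By reflection, we may assume that $D=\psi(1)-\psi(-1)\ge0$.

Let $B$ denote the left-hand side of the inequality in the lemma. Integration by parts gives
$$2w(1)+s^2\sigma^2=1.$$

*Case 1: $\psi(0)\ge\psi(1)$.* Let $\psi_1$ equal $\psi-\psi(1)$ on $(0,1]$ and $\psi-\psi(-1)$ on $[-1,0]$. By log-concavity $\psi_1\ge0$, and clearly $\int\psi_1w\le1$. Put $a=\int_0^1tw\ge\sigma^2/2$. By the Cauchy–Schwarz inequality,
$$\int t^2\psi_1w\ge\Big(\int t\psi_1w\Big)^2=(c-aD)^2\ge-\frac{\sigma^2}2cD.$$
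The last step is trivial for $c\ge0$, and for $c<0$ the square is at least $4|c|aD$. Hence
$$\mathbb EX^2\ge\frac{\sigma^2}2\big[(1-c)\psi(1)+(1+c)\psi(-1)\big].$$
Multiply by $2w(1)$ and add the inequality $s^2\sigma^2\,\mathbb EX^2\ge s^2\sigma^2\operatorname{Var}X$. This gives $\mathbb EX^2\ge\sigma^2B$.

*Case 2: $\psi(0)<\psi(1)$.* By log-concavity, $\psi(-t)\le\psi(0)\le\psi(t)$ for $t\in[0,1]$. Define
$$\chi(t)=\frac1{w(t)}\int_0^t(\sigma^2-x^2)w(x)\,dx.$$
This function is odd, vanishes at $\pm1$, and is non-negative on $[0,1]$. Therefore $\mathbb E\chi(X)\ge0$, and likewise $c\ge0$. For $t\in[0,1]$,
$$s^2\chi(t)w(t)\le\int_0^t(1-s^2x^2)w(x)\,dx=tw(t).$$
It follows that $\chi'=\sigma^2-t^2+s^2t\chi\le\sigma^2$ on $[-1,1]$. So $\sigma^2t-\chi(t)$ and $V'(t)$ are both non-decreasing, and their covariance is non-negative.

Three integrations by parts give
$$\mathbb E[\chi(X)V'(X)]=\sigma^2-\mathbb EX^2,\qquad\operatorname{Cov}(X,V'(X))=1-B,$$
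$$\mathbb EV'(X)=f(-1)-f(1)-s^2c\le0.$$
Consequently,
$$\sigma^2-\mathbb EX^2\le\operatorname{Cov}(\chi(X),V'(X))\le\sigma^2\operatorname{Cov}(X,V'(X))=\sigma^2(1-B),$$
and again $\mathbb EX^2\ge\sigma^2B$. □

## References

[Bal89] K. Ball. Volumes of sections of cubes and related problems. *Geometric Aspects of Functional Analysis*, pages 251–260, 1989.

[BGMN05] F. Barthe, O. Guédon, S. Mendelson, and A. Naor. A probabilistic approach to the geometry of the $\ell_p^n$-ball. *Annals of Probability*, 33(2):480–513, 2005.

[BN02] F. Barthe and A. Naor. Hyperplane projections of the unit ball of $\ell_p^n$. *Discrete & Computational Geometry*, 27(2):215–226, 2002.

[Fil90] P. Filliman. The extreme projections of the regular simplex. *Transactions of the AMS*, 317(2):611–629, 1990.

[Iva21] G. Ivanov. On the volume of projections of the cross-polytope. *Discrete Mathematics*, 344(5):112312, 2021. arXiv:1808.09165.

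[Iva26] G. Ivanov. The maximal volume of projections of the cross-polytope. arXiv:2607.12072, 2026.

[Mol08] I. Molchanov. Convex geometry of max-stable distributions. *Extremes*, 11:235–259, 2008.

[MP88] M. Meyer and A. Pajor. Sections of the unit ball of $\ell_p^n$. *Journal of Functional Analysis*, 80(1):109–123, 1988.

[NT23] P. Nayar and T. Tkocz. Extremal sections and projections of certain convex bodies: a survey. In *Harmonic Analysis and Convexity*, De Gruyter, 2023. arXiv:2210.00885.

[Pre73] A. Prékopa. On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum (Szeged)*, 34:335–343, 1973.

[RS58] C. A. Rogers and G. C. Shephard. Some extremal problems for convex bodies. *Mathematika*, 5(2):93–102, 1958.

[Sch14] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory*, second edition. Cambridge University Press, 2014.

[Vaa79] J. Vaaler. A geometric inequality with applications to linear forms. *Pacific Journal of Mathematics*, 83(2):543–553, 1979.

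[Vu26] Vu Khac Ky. Maximal sections of the cube. arXiv:2611.30144, 2026.

[Zwi26] M. Zwierzyński. A sharp surface-area extension of Vaaler's theorem. arXiv:2609.27798, 2026.
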